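\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\GT}{\mathbb{GT}^{(N)}}
\newcommand{\GTc}{\mathbb{GT}^{(N)}_c}
\newcommand{\X}{\mathcal X}

\title{A comparison proof of the diffusive limit\\ of multilevel TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gorin and Shkolnikov proved that block/push dynamics on Gelfand--Tsetlin patterns converge to
Warren's interlacing Brownian motions whenever their driving processes converge to a Brownian
motion. We derive this theorem, in its full generality, from one elementary inequality between
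paths. The theory of Skorokhod reflection maps is not used, and the existence and uniqueness of
the limiting process come out of the same argument.
\end{abstract}

\section{Introduction}

Fix $N\ge1$ and put $d=N(N+1)/2$. A Gelfand--Tsetlin pattern is an array of $d$ integers $x_i^j$,
$1\le i\le j\le N$, such that
\begin{equation}\label{eq_interlace}
 x_{i-1}^j<x_{i-1}^{j-1}\le x_i^j,\qquad 2\le i\le j\le N.
\end{equation}
We write $\GT$ for the set of patterns, and $\GTc$ for the closed cone of real arrays satisfying
\eqref{eq_interlace} with both inequalities weak. We view $x_i^j$ as a particle on level $j$, with
\emph{left neighbor} $x_{i-1}^{j-1}$ and \emph{right neighbor} $x_i^{j-1}$. Missing neighbors are
placed at infinity: $x_0^{j-1}=-\infty$ and $x_j^{j-1}=+\infty$ for $j\ge1$.

\smallskip

The basic example of a dynamics on $\GT$ is the multilevel TASEP of Borodin and Ferrari \cite{BF}.
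Every particle tries to step to the right at the times of its own Poisson process. It can be
blocked by its right neighbor, and it is pushed along when its left neighbor would overtake it.
Replacing the Poisson processes by an arbitrary process $X$ with unit steps gives the
\emph{interlacing dynamics} driven by $X$. The continuous counterpart is the process $W$ of Warren
\cite{W}, in which each particle is a Brownian motion reflected off its two neighbors. Both are
defined in Section \ref{Section_processes}.

\smallskip

For Bernoulli driving walks the dynamics describes domino shuffling on the Aztec diamond. In this
case Nordenstam \cite{N} proved that the finite-dimensional distributions of a single level
converge to those of Dyson's Brownian motion, and conjectured that the whole array converges to
$W$. Gorin and Shkolnikov settled the conjecture by the following theorem, of which we give a
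shorter proof. Let $D$ be the space of c\`adl\`ag paths $[0,\infty)\to\rr^d$ with the topology of
locally uniform convergence.

\begin{theorem}[{\cite[Theorem 1]{GS}}]\label{theorem_main}
For each $n\ge1$, let $X(\cdot;n)$ be a c\`adl\`ag $\zz^d$-valued process whose coordinates have
unit steps. Let $\X(\cdot;n)$ be the interlacing dynamics it drives, with $\X(0;n)\in\GT$
independent of the increments of $X(\cdot;n)$. Let $a_n:[0,\infty)\to\rr$ be continuous and let
$0<b_n\to\infty$. Assume that $(X(\cdot;n)-a_n(\cdot))/b_n$ converges in law in $D$ to a standard
$d$-dimensional Brownian motion, and that $(\X(0;n)-a_n(0))/b_n$ converges in law to $W(0)$.

Then $(\X(\cdot;n)-a_n(\cdot))/b_n$ converges in law in $D$ to the process $W$ started from $W(0)$.
\end{theorem}

\begin{rmk}
Scalars are subtracted from every coordinate, and discrete-time processes are included as step
functions. As usual, $D$ carries the $\sigma$-algebra generated by the evaluations, and convergence
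in law is tested on bounded, continuous, measurable functions.
\end{rmk}

The proof in \cite{GS} identifies the discrete and the continuous processes with iterated Skorokhod
maps in time-dependent intervals. It then invokes the theorem of Burdzy, Kang and Ramanan
\cite[Theorem 2.6]{BKR} that such maps exist and are jointly continuous. That theorem carries the
analytic work: it rests on a uniqueness argument, an explicit max--min formula verified for step
functions, and a closure theorem for c\`adl\`ag solutions.

\smallskip

Our proof compares two particle systems directly. If a particle of the first system leads its twin
in the second by more than any particle on the previous level does, then it is away from its left
neighbor, and the twin is away from its right neighbor. The interactions can then only reduce the
lead, so any growth must come from the driving paths. We run this argument with a tolerance of one
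lattice step, which makes it apply to any two of the processes in Theorem \ref{theorem_main},
discrete or continuous. After coupling, the rescaled dynamics form a Cauchy sequence, and its limit
is $W$. No reflection map has to be constructed beforehand or matched with the discrete dynamics,
and no formula or tightness argument is needed.

\smallskip

The ingredients have clear precedents. Looking at the last time at which two reflected paths are
ordered is the classical way to prove uniqueness; see \cite[Lemma 3.6.14]{KS} and
\cite[Proposition 2.8]{BKR}. Our Proposition \ref{prop_compare} is a quantitative form of that
argument. With zero tolerance it also follows by iterating the known Lipschitz bound for reflection
between two barriers (see \cite{Sl}, \cite{SW1}, \cite{SW2}, and the statement in
\cite[Section 2]{FS}). A bound of this kind is used in \cite{KP} to construct the play operator of
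hysteresis theory by approximation. Allowing reflection to act near the boundary, and obtaining
existence from a limit theorem, are features of the invariance principles in \cite{Wi} and
\cite{KW}. Our contribution is the observation that, with the tolerance built in, the uniqueness
argument yields all of Theorem \ref{theorem_main}. None of the results just listed is used below.

\smallskip

Section \ref{Section_processes} defines the processes, Section \ref{Section_reflections} proves the
comparison inequality, and Section \ref{Section_limit} deduces Theorem \ref{theorem_main}. A closing
remark treats dynamics with geometric jumps, one of the extensions proposed in \cite{GS}.

\section{Dynamics on interlacing configurations}\label{Section_processes}

We first recall the discrete dynamics of \cite[Section 2]{GS}. Let $X$ be a c\`adl\`ag
$\zz^d$-valued path with $|X_i^j(t)-X_i^j(t-)|\le1$ for all $i,j,t$. Several coordinates may jump
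at once. Such a path has finitely many jump times in each bounded interval. The interlacing
dynamics $\X$ starts from a point of $\GT$ and moves only at these times. At a jump time $t$ the
levels are updated in the order $j=1,\dots,N$. To update $\X_i^j$, put
\[
 z=\X_i^j(t-),\quad \Delta=X_i^j(t)-X_i^j(t-),\quad
 l=\X_{i-1}^{j-1}(t),\quad r=\X_i^{j-1}(t)-1,
\]
and apply the following rules.
\begin{enumerate}
\item \emph{Push.} If $z=l-1$, the particle moves to $l$. If $z=r+1$, it moves to $r$.
\item \emph{Block.} If $z=l$ and $\Delta=-1$, or if $z=r$ and $\Delta=1$, it stays at $z$.
\item \emph{Free motion.} In all other cases it moves to $z+\Delta$.
\end{enumerate}
If the levels already updated interlace and their particles have moved by at most $1$, then
$l\le r$ and $l-1\le z\le r+1$. The new position therefore lies in $[l,r]$, within distance $1$ of
$z$. By induction, $\X$ stays in $\GT$ and has unit steps.

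\medskip

We describe continuous reflection by two inequalities, which we state with a tolerance $h$.

\begin{definition}\label{def_reflection}
Let $h\ge0$ and $x,\xi\in D$. We call $x$ an \emph{$h$-reflection of $\xi$} if $x$ takes values in
$\GTc$, its coordinates have no jumps of absolute size greater than $h$, and for all
$1\le i\le j\le N$ and $0\le s<t$,
\begin{align}
 x_i^j-x_{i-1}^{j-1}>h\ \text{ on }(s,t]
 &\ \Longrightarrow\ x_i^j(t)-x_i^j(s)\le\xi_i^j(t)-\xi_i^j(s),\label{eq_left}\\
 x_i^{j-1}-x_i^j>h\ \text{ on }(s,t]
 &\ \Longrightarrow\ x_i^j(t)-x_i^j(s)\ge\xi_i^j(t)-\xi_i^j(s).\label{eq_right}
\end{align}
\end{definition}

An $h$-reflection is also an $h'$-reflection for each $h'\ge h$, and a $0$-reflection is continuous.

\smallskip

\emph{Warren's process} $W$ is a process which is almost surely a $0$-reflection of a standard
$d$-dimensional Brownian motion $B$ independent of $W(0)$. This is the process of \cite{GS}.
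Indeed, for continuous paths and $h=0$, the conditions above are those that define the reflection
of $W_i^j(0)+B_i^j$ in $[W_{i-1}^{j-1},W_i^{j-1}]$ there (the extended Skorokhod problem,
\cite[Definition 2.2]{BKR}). They are also immediate from the original equations of
\cite[Section 4]{W},
\[
 W_i^j(t)=W_i^j(0)+B_i^j(t)+L_i^{j,-}(t)-L_i^{j,+}(t),
\]
in which $L_i^{j,-}$ and $L_i^{j,+}$ are continuous, nondecreasing, and grow only when $W_i^j$
touches its left and its right neighbor, respectively. We allow any initial law on $\GTc$,
including those with coinciding particles. Existence and uniqueness of $W$ are proved below.

\section{Approximate reflections}\label{Section_reflections}

This section is deterministic. We write $|\cdot|$ for the maximum norm on $\rr^d$ and set
$\|x\|_T=\sup_{0\le t\le T}|x(t)|$.

\subsection{Reflection inequalities for the discrete dynamics}

\begin{proposition}\label{prop_discrete}
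The interlacing dynamics $\X$ is a $1$-reflection of its driving path $X$.
\end{proposition}

\begin{proof}
The displacement of a particle exceeds $\Delta$ only if it is pushed to the right or its step to
the left is blocked. In both cases it ends at $l$, the position of its left neighbor. Likewise, a
displacement smaller than $\Delta$ leaves the particle at $r$, at distance $1$ from its right
neighbor. Summing over the jump times in $(s,t]$ gives \eqref{eq_left} and \eqref{eq_right} with
$h=1$.
\end{proof}

\subsection{Comparison of two reflections}

\begin{proposition}\label{prop_compare}
If $x$ and $y$ are $h$-reflections of $\xi$ and $\zeta$, respectively, then for every $T\ge0$,
\begin{equation}\label{eq_compare}
 \|x-y\|_T\le|x(0)-y(0)|+N\bigl(2\|\xi-\zeta\|_T+3h\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta_j=|x(0)-y(0)|+j(2\|\xi-\zeta\|_T+3h)$. By symmetry, it is enough to show that
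$x_i^j-y_i^j\le\delta_j$ on $[0,T]$ for all $i,j$. We use induction on $j$, starting from the empty
level $0$. Fix $1\le i\le j$ and $t\le T$, write $\delta=\delta_{j-1}$ and $f=x_i^j-y_i^j$, and let
\[
 s=\sup\{u\in[0,t]:\ f(u)\le\delta+h\}.
\]
This set contains $0$. The jumps of $f$ are at most $2h$, so $f(s)\le\delta+3h$. If $s=t$ we are
done. Otherwise $f>\delta+h$ on $(s,t]$, and on this interval the induction hypothesis and
interlacing give
\begin{align*}
 x_i^j-x_{i-1}^{j-1}&>(y_i^j+\delta+h)-(y_{i-1}^{j-1}+\delta)\ge h,\\
 y_i^{j-1}-y_i^j&>(x_i^{j-1}-\delta)-(x_i^j-\delta-h)\ge h.
\end{align*}
(If a neighbor is missing, the corresponding gap is infinite and exceeds $h$ trivially.) Thus
\eqref{eq_left} applies to $x$ and \eqref{eq_right} applies to $y$. Subtracting them, we get
\[
 f(t)\le f(s)+(\xi_i^j-\zeta_i^j)(t)-(\xi_i^j-\zeta_i^j)(s)
 \le\delta+3h+2\|\xi-\zeta\|_T=\delta_j.\qedhere
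\]
\end{proof}

For $h=0$, \eqref{eq_compare} shows that a $0$-reflection is determined by its initial value and
its driving path, and depends continuously on them. Hence the law of $W$ is determined by the law
of $W(0)$.

\section{Passage to the limit}\label{Section_limit}

We need only textbook facts about weak convergence. The $J_1$ topology on $D$ is Polish, is weaker
than the locally uniform topology, and has the $\sigma$-algebra of the evaluations as its Borel
$\sigma$-algebra. Convergence in $J_1$ to a continuous path is locally uniform (for these facts see
\cite[Section VI.1]{JS}). Finally, by Skorokhod's representation theorem, weakly convergent laws on
a Polish space can be realized by almost surely convergent random variables
\cite[Theorem 6.7]{Bi}.

\begin{proof}[Proof of Theorem \ref{theorem_main}]
Set
\[
 x_n(t)=\frac{\X(t;n)-a_n(t)}{b_n},\qquad
 \xi_n(t)=\frac{X(t;n)-a_n(t)}{b_n}-\frac{X(0;n)-a_n(0)}{b_n}.
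\]
The continuous function $a_n$ creates no jumps and cancels from \eqref{eq_left} and
\eqref{eq_right}. So, by Proposition \ref{prop_discrete}, $x_n$ is an $h_n$-reflection of $\xi_n$
with $h_n=1/b_n\to0$.

\smallskip

Since $x_n(0)$ and $\xi_n$ are independent, the pair $(x_n(0),\xi_n)$ converges in law to
$(W(0),B)$, where $B$ is a standard Brownian motion independent of $W(0)$. The update rules make
$x_n$ a measurable function of this pair. By the representation theorem we may therefore assume
that, almost surely, $x_n(0)\to W(0)$ and $\|\xi_n-B\|_T\to0$ for all $T$. Proposition
\ref{prop_compare} now gives
\[
 \|x_n-x_m\|_T\le|x_n(0)-x_m(0)|+N\bigl(2\|\xi_n-\xi_m\|_T+3\max(h_n,h_m)\bigr)\to0
\]
as $n,m\to\infty$. Thus $x_n$ almost surely converges locally uniformly to a $\GTc$-valued path $w$
with $w(0)=W(0)$. This path is continuous, because the jumps of $x_n$ are at most $h_n$.

\smallskip

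It remains to check that $w$ is a $0$-reflection of $B$. Suppose that $w_i^j-w_{i-1}^{j-1}>0$ on
$(s,t]$, and let $s<u<t$. This gap is bounded away from zero on $[u,t]$, so for large $n$ the same
gap of $x_n$ exceeds $h_n$ there. Applying \eqref{eq_left} to $x_n$ and letting $n\to\infty$, we
obtain
\[
 w_i^j(t)-w_i^j(u)\le B_i^j(t)-B_i^j(u).
\]
Letting $u\downarrow s$ proves \eqref{eq_left} for $w$. The same argument with the right neighbor
proves \eqref{eq_right}. Hence $w$ is Warren's process started from $W(0)$, and $x_n$ converges to
it almost surely in $D$, so also in law.
\end{proof}

\begin{rmk}
The proof did not assume that $W$ exists, so it constructs $W$ for every initial law on $\GTc$.
It suffices to take independent Poisson driving processes of rate $n$, together with $a_n(t)=nt$,
$b_n=\sqrt n$ and $\X_i^j(0;n)=\lfloor\sqrt n\,W_i^j(0)\rfloor+i-j$.
\end{rmk}

\begin{rmk}
The only property of $B$ that we used is the continuity of its paths. For any other continuous
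limit of the driving processes, the dynamics converge to its $0$-reflection, as also observed in
\cite{GS}. Moreover, under any coupling, Proposition \ref{prop_compare} gives the error bound
\[
 \|x_n-W\|_T\le|x_n(0)-W(0)|+N\bigl(2\|\xi_n-B\|_T+3/b_n\bigr).
\]
\end{rmk}

\begin{rmk}
The tolerance also accommodates longer steps and other update rules. Consider the $\GTc$-valued
chain of \cite[Section 2.2]{WW}, with $G(0)=0$ and
\[
 G_i^j(k)=\min\Bigl\{\max\bigl\{G_i^j(k-1),\,G_{i-1}^{j-1}(k)\bigr\}+g_i^j(k),\
 G_i^{j-1}(k-1)\Bigr\},
\]
where the $g_i^j(k)$ are i.i.d.\ geometric variables with mean $\mu$ and variance $\sigma^2>0$. Let
$M_n$ be the largest of them with $k\le nT$. By induction on $j$, the steps on level $j$ up to time
$nT$ lie in $[0,jM_n]$. A step larger than $g_i^j(k)$ ends within $M_n$ of the left neighbor, and a
smaller one ends at $G_i^{j-1}(k-1)$, within $NM_n$ of the right neighbor. Hence
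\[
 x_n(t)=\frac{G(\lfloor nt\rfloor)-\mu nt}{\sigma\sqrt n}
 \quad\text{is an $h_n$-reflection of}\quad
 \xi_n(t)=\frac{\sum_{1\le k\le nt}g(k)-\mu nt}{\sigma\sqrt n}
\]
on $[0,T]$, where $h_n=NM_n/(\sigma\sqrt n)$ is $N$ times the largest jump of $\xi_n$ on $[0,T]$.
By Donsker's theorem we may couple so that $\xi_n\to B$ locally uniformly, and then $h_n\to0$. The
proof above applies on each $[0,T]$ and shows that $x_n$ converges in law to $W$ started from $0$.
\end{rmk}

\end{document}
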